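\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qc}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Distance-optimal hypergraph product codes\\ from sparse checks of optimal classical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypergraph products of $(3,4)$-LDPC codes have been optimized by progressive edge growth, simulated annealing, reinforcement learning and adversarial search. These heuristics do not tell how far their output is from the optimum.
In this work, we determine the largest possible distance at the six lengths of this family between 625 and 2500. In particular, we give explicit $(3,4)$-regular matrices whose products have parameters $\qc{2025,81,14}$ and $\qc{2500,100,16}$. The most recent search reached distance 14 at length 2500. We also obtain a $\qc{1553,81,12}$ code, which improves on the optimized $\qc{1600,64,12}$ code. Finally, we prove that at every erasure probability up to $3\%$, our code of length 2500 has a lower logical error rate than every code of the family with that length and distance at most 14. All the proofs can be checked by hand.
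\end{abstract}

\section{Introduction}

Quantum low-density parity-check (LDPC) codes of constant rate can reduce the overhead of fault tolerance~\cite{gottesman}. Among them, hypergraph product (HGP) codes~\cite{hgp} are especially easy to specify, since one sparse classical parity-check matrix suffices. A common choice is a $3k\times4k$ matrix with columns of weight 3 and rows of weight 4. It encodes $k^2$ logical qubits into $25k^2$ physical qubits with checks of weight 7. The performance depends strongly on the matrix, and one would like to know the best one.

This question has mostly been approached by search. Roffe \textit{et al.}~\cite{roffe} generated random matrices and obtained a $\qc{900,36,10}$ code. Connolly \textit{et al.}~\cite{connolly} used progressive edge growth to avoid short cycles. Freire, Delfosse and Leverrier~\cite{freire} modified the latter codes by edge swaps, guided by random walks, simulated annealing or reinforcement learning, with the logical error rate under erasures as the cost function. They improved the codes of lengths 625 and 1600, but saw no significant gain at length 2025. Since their three strategies performed alike, they suggested that their codes might be close to optimal. Yoo and Marvian~\cite{yoo} then directed the swaps at minimum-weight codewords and reached $\qc{625,25,9}$, $\qc{1600,64,12}$ and $\qc{2500,100,14}$. Theirs is the strongest search that we know for this family.

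Another approach is to impose a symmetry. Aydin \textit{et al.}~\cite{aydin} enumerated products of cyclic codes and found, for instance, a $\qc{882,50,10}$ code. Their matrices are square and rank-deficient, so they lie outside the family above.

Here we reverse the order of the search: we first choose a classical code of optimal distance, and then look for sparse checks. The motivation is a rough count. A typical $[40,10]$ code has about $\binom{40}{4}/2^{10}\approx89$ dual words of weight 4, and only 30 checks are needed. Linear codes with the parameters that we use are known to exist~\cite{tables}. Our contributions are parity-check matrices of full rank with the required weights, a proof that these weights cost one unit of distance at length 1600, and bounds that turn the gain in distance into a gain in logical error rate.

Section~\ref{sec:method} defines the optimization problem and gives the constructions and the bounds. Section~\ref{sec:results} states the resulting optimum and compares it with earlier codes.

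\section{Constructing optimal HGP codes}\label{sec:method}

\subsection{Hypergraph product codes}

Let $H$ be a binary $m\times n$ matrix of rank $m$ whose kernel $C$ is an $[n,k,d]$ code. Its HGP code has parity-check matrices
\begin{align*}
H_X&=[H\otimes I_n\mid I_m\otimes H^T],\\
H_Z&=[I_n\otimes H\mid H^T\otimes I_m],
\end{align*}
and parameters $\qc{n^2+m^2,k^2,d}$~\cite{hgp}. We fix a generator matrix $G$ of $C$, with columns $g_1,\dots,g_n\in\F_2^k$. We write $A_w$ for the number of codewords of weight $w$, and $\one$ for the all-ones word. The support of a code is the union of the supports of its words.

Arrange the qubits in an $n\times n$ array and an $m\times m$ array. Then $\ker H_X$ consists of the pairs of matrices $(U,V)$ with $HU=VH$, and the stabilizers among them are the pairs $(ZH,HZ)$. An element of $\ker H_X$ is a stabilizer if and only if
\begin{equation}\label{eq:trivial}
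UG^T=0 .
\end{equation}
Indeed, \eqref{eq:trivial} means that $U=ZH$ for some $Z$, and then $VH=HZH$ forces $V=HZ$ because $H$ has full rank. Errors of the other type are obtained by transposing both arrays.

\subsection{General methodology: states, cost function, tools}

\subsubsection{State space}
Let $\mathcal S_k$ be the set of full-rank $3k\times4k$ matrices with column weights at most 3 and row weights at most 4. We allow smaller weights because the moves of~\cite{freire,yoo} can delete edges. A matrix is \textit{regular} if all these weights equal 3 and 4.

\subsubsection{Cost function}
Each qubit is erased independently with probability $p$. As in~\cite{freire}, the logical error rate $P_H(p)$ is the probability that the erasure contains the support of a nontrivial logical operator. Classical weight enumerators serve as a heuristic proxy for logical error rates in~\cite{yoo}. The next statement gives a rigorous link. Its upper bound only uses the first array, as in the subsystem product codes of~\cite{bacon}.

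For $\phi\in\F_2^k$, let $q(\phi)$ be the probability that $\phi$ is spanned by a random set of columns of $G$, each included independently with probability $p$. Put $q=\max_{\phi\ne0}q(\phi)$ and $\sigma=(1+p)^n-1$.

\begin{proposition}\label{prop:cost}
With $s=|\supp C|$, we have
\begin{align}
P_H(p)&\ge 2s\,p^d\,(1-s\,p^{d-1}),\label{eq:lower}\\
P_H(p)&\le 2\sum_{D}\sigma^{\dim D}\,q^{|\supp D|-\dim D},\label{eq:upper}
\end{align}
where $D$ runs over the nonzero linear subcodes of $C$.
\end{proposition}

\begin{IEEEproof}
Fix a codeword of weight $d$. Place it in a column $j\in\supp C$ of $U$, with zeros elsewhere and $V=0$. By~\eqref{eq:trivial}, this is a nontrivial logical operator. Together with the transposes, we get $2s$ operators of weight $d$, any two of which share at most one qubit. The Bonferroni inequality gives~\eqref{eq:lower}.

Suppose now that the erasure supports a nontrivial $(U,V)\in\ker H_X$. The matrix $M=UG^T$ is nonzero, and its columns lie in $C$ since $HM=VHG^T=0$. Its row $M_i=\sum_jU_{ij}g_j$ is spanned by the $g_j$ for which the qubit $(i,j)$ is erased. Different rows of the array are erased independently, so a given $M$ arises with probability at most $\prod_iq(M_i)$.

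Group the matrices $M$ by their column space $D$. The row $M_i$ is nonzero exactly when $i\in\supp D$, and $M$ is determined by its $\dim D$ rows in an information set of $D$. We sum over these rows using
\[
\sum_{\phi\ne0}q(\phi)\le\sum_{x\in\F_2^n\setminus\{0\}}p^{|x|}=\sigma,
\]
and bound the factor of every other nonzero row by $q$. The second type of error gives the factor 2.
\end{IEEEproof}

An erasure of fewer than $d$ qubits is correctable, so $P_H(p)=\Theta(p^d)$ as $p\to0$. Every minimizer of the cost at sufficiently low noise therefore has the largest possible distance.

\subsubsection{Classical tools}
We use the following standard facts~\cite{hp}. In them, and in the nonexistence proofs, an $[n,k,d]$ code is a binary linear code of distance at least $d$.
\begin{itemize}
\item \textit{Griesmer bound.} The support of an $[n,k,d]$ code has size at least $\sum_{i<k}\lceil d/2^i\rceil$.
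\item \textit{Residual codes.} Deleting the support of a codeword of weight $0<w<2d$ leaves an $[n-w,k-1,d-\lfloor w/2\rfloor]$ code.
\item \textit{Small codes.} There is no $[8,5,3]$, $[12,5,5]$ or $[15,8,5]$ code~\cite{tables}.
\item \textit{Moments.} Let $z(c)=\sum_i(-1)^{c_i}=n-2|c|$, and let $\langle\cdot\rangle$ be the average over $c\in C$. Then $\langle z^r\rangle$ counts the ordered $r$-tuples of columns of $G$ with sum 0, and $\langle z^r(-1)^{c_j}\rangle$ counts those with sum $g_j$. In particular,
\begin{equation}\label{eq:second}
\langle z^2\rangle=n+2\,\#\{i<j:g_i=g_j\}\ge n .
\end{equation}
The same holds when the sum defining $z$ is restricted to a subset of the coordinates.
\end{itemize}

\subsection{Constructions}

Our regular matrices are $3\times4$ arrays of $k\times k$ circulants. A word consists of four sequences $c^1,\dots,c^4$ indexed by $\Z_k$, and $x$ denotes the shift $(xc)_i=c_{i+1}$, so that $x^k=1$. We allow sums of monomials, which are known to permit larger distances~\cite{sv}. For $k=10,9,7$, define
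\begin{align*}
H_{10}&=\begin{pmatrix}
x^2+x^5&x^8&1&0\\
1&0&1&x^6+x^9\\
0&1+x^5&1&1\end{pmatrix},\\
H_{9}&=\begin{pmatrix}
x^5+x^7&1&x^2&0\\
1&x^3+x^8&x^3&0\\
0&0&x^2&1+x+x^6\end{pmatrix},\\
H_{7}&=\begin{pmatrix}
1+x^3&1&x&0\\
1&0&x^2&x+x^6\\
0&1+x&x^2&1\end{pmatrix}.
\end{align*}
Each row contains four monomials and each column three, so the binary matrices are regular.

\begin{proposition}\label{prop:codes}
The matrices $H_{10}$, $H_9$ and $H_7$ have full rank and define $[40,10,16]$, $[36,9,14]$ and $[28,7,12]$ codes. There is also a $[32,9,12]$ code with a full-rank parity-check matrix of row weight 4 and column weights at most 3.
\end{proposition}

We prove the four cases in turn. For the first three, a $3\times3$ minor that is invertible modulo $x^k+1$ shows that the rank is full. It then suffices to exhibit $2^k$ codewords and find their weights. We write $\tr_r$ for the trace from $\F_r$ to $\F_2$.

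\subsubsection{The $[40,10,16]$ code}
The minor on the first three columns is $x^8+(1+x^5)(1+x^2+x^5)$. Its square is $x^6$, so it is invertible.

For $\epsilon\in\F_2$, $u,f\in\F_2^{\Z_5}$ and $t\in\Z_5$, define two affine functions of $(\lambda,\mu)\in\F_2^2$:
\begin{align*}
a_t(\lambda,\mu)={}&\epsilon+u_{t-1}+u_{t+1}+f_{t+2}\\
&+\lambda f_t+\mu(f_{t-1}+f_{t+1}),\\
b_t(\lambda,\mu)={}&\epsilon+u_{t-2}+u_{t+2}\\
&+\lambda f_t+\mu(f_{t-2}+f_{t+2}).
\end{align*}
We attach $a_t$ to the edge $\{t-1,t+1\}$ of the complete graph $K_5$, and $b_t$ to the edge $\{t-2,t+2\}$. Each edge is used once. Identify $i\in\Z_{10}$ with $(t,s)=(i\bmod5,\,i\bmod2)$ and put
\begin{align*}
c^1_{t,s}&=a_t(s,0),& c^3_{t,s}&=b_t(s,s),\\
c^2_{t,s}&=a_t(s,1),& c^4_{t,s}&=b_t(s+1,s).
\end{align*}
Thus $c$ lists the four values of each of the ten functions.

By cyclic symmetry, it suffices to verify the checks at $t=0$. They read
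\begin{align*}
&a_2(s,0)+a_0(s+1,0)+a_3(s,1)+b_0(s,s),\\
&a_0(s,0)+b_0(s,s)+b_1(s+1,s)+b_4(s,s+1),\\
&a_0(0,1)+a_0(1,1)+b_0(s,s)+b_0(s+1,s).
\end{align*}
The third equals $f_0+f_0=0$. In each of the first two, the four edges form a cycle, so $\epsilon$ and $u$ cancel. What remains of the first is
\begin{multline*}
(f_4+sf_2)+(f_0+f_2+sf_0)\\
+(f_0+f_2+f_4+sf_3)+s(f_0+f_2+f_3)=0,
\end{multline*}
and what remains of the second is
\begin{multline*}
(f_2+sf_0)+s(f_0+f_2+f_3)+f_1+s(f_1+f_3+f_4)\\
+f_1+f_2+s(f_1+f_2+f_4)=0 .
\end{multline*}

The word $c$ determines $f$. If $f=0$, the ten functions are constant, and their values form a cut of $K_5$ or its complement. A cut has 0, 4 or 6 edges. Hence $c=0$ only when $f=0$, $\epsilon=0$ and $u$ is constant, and we have $2^{10}$ distinct codewords. Those with $f=0$ have weight $0$, $16$, $24$ or $40$, and 15 of them have weight 16.

Now let $f\ne0$. A nonconstant affine function contributes 2 to the weight. Up to a cyclic shift of $f$, the constant ones are as follows.
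\begin{center}
\begin{tabular}{c|c}
$\supp f$&constant functions\\\hline
$\{0\}$&$a_2,a_3,b_1,b_4$\\
$\{1,4\}$, $\{2,3\}$, $\{1,2,3,4\}$&$a_0,b_0$\\
$\{0,1,4\}$&$b_2,b_3$\\
$\{0,2,3\}$&$a_1,a_4$\\
$\Z_5$&none
\end{tabular}
\end{center}
In the last case the weight is 20. With two constant functions it is 16, 20 or 24. In the first case the four edges form a cycle, so the four constants sum to $f_4+f_0=1$. One or three of them equal 1, and the weight is 16 or 24. This proves $d=16$.

Each $f$ gives 32 words. Half of them have weight 16 in the first case, and a quarter when two functions are constant. Therefore
\begin{equation}\label{eq:w10}
A_{16}=A_{24}=15+5\cdot16+25\cdot8=295,\quad A_{20}=432 .
\end{equation}

\subsubsection{The $[36,9,14]$ code}
The minor on columns 1, 2 and 4 is $(1+x+x^4+x^6+x^8)(1+x+x^6)$. The irreducible factors of $x^9+1$ are $x+1$, $x^2+x+1$ and $x^6+x^3+1$. Modulo these, the first factor of the minor is $1$, $x^2$ and $x+x^2+x^3+x^4+x^5$, and the second is $1$, $x$ and $x+x^3$. The minor is thus invertible.

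Let $\beta\in\F_{64}$ satisfy $\beta^6+\beta^3+1=0$, and put $\omega=\beta^3$ and $\eta=\beta+\beta^{-1}$. Then $\beta$ has order 9, and $\eta$ has order 7 since $\eta^3=\eta+1$. Define
\[
\theta=(1,\eta^3,\eta^6,\eta^5),\qquad \delta=(0,1,\omega,\omega^2).
\]
Direct substitution gives $H_9(\omega)\delta^T=0$. We also have $H_9(\beta)\theta^T=0$. Indeed, $\eta^3=1+\beta+\beta^8$, $\eta^6=1+\beta^2+\beta^7$ and $\eta^5=1+\beta^4+\beta^5$. The first two rows then give $(\beta+\beta^2)(1+\beta^3+\beta^6)=0$, and the terms of the third cancel in pairs. Consequently,
\[
c^j_t=\epsilon+\tr_{64}(\alpha\theta_j\beta^t)+\tr_4(\gamma\delta_j\omega^t)
\]
is a codeword for all $(\epsilon,\alpha,\gamma)\in\F_2\times\F_{64}\times\F_4$.

Take $\epsilon=0$. If $\alpha=0$ and $\gamma\neq0$, the weight is 18. If $\alpha\neq0$, exactly one of the nine cyclic shifts of $c$ has $\alpha=\eta^u$ for some $u\in\Z_7$. For $t=0,\dots,8$, the element $\beta^t+\beta^{-t}$ equals $0,\eta,\eta^2,1,\eta^4,\eta^4,1,\eta^2,\eta$, and
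\[
\tr_{64}(\eta^v\beta^t)=\tr_8\big(\eta^v(\beta^t+\beta^{-t})\big).
\]
Split this sequence into three triples according to $t\bmod3$. Since $\tr_8(\eta^v)=0$ exactly for $v\in\{1,2,4\}$, the triples have weights $(2,0,0)$ for $v=0$, $(0,2,2)$ for $v\in\{1,2,4\}$, and $(2,2,2)$ for $v\in\{3,5,6\}$. Call these types O, Q and R.

A nonzero $\gamma$ leaves $c^1$ unchanged. In each of $c^2,c^3,c^4$, it keeps one triple and complements the other two. The first triple is kept when $\gamma\delta_j=1$, which holds for exactly one $j$. The weight of one sequence is then as follows.
\begin{center}
\begin{tabular}{c|ccc}
type&unchanged&first kept&another kept\\\hline
O&2&8&4\\
Q&4&2&6\\
R&6&4&4
\end{tabular}
\end{center}
The four sequences have $v=u,u+3,u+6,u+5$. Adding their weights gives the next table, where the types of $c^2,c^3,c^4$ are listed up to order.
\begin{center}
\begin{tabular}{c|cc|cc}
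$u$&$c^1$&$c^2,c^3,c^4$&$\gamma=0$&$\gamma\ne0$\\\hline
$0$&O&R, R, R&20&14, 14, 14\\
$1,2,4$&Q&O, Q, R&16&22, 14, 18\\
$3,5,6$&R&Q, Q, R&20&18, 18, 22
\end{tabular}
\end{center}
Taking $\epsilon=1$ complements the word. The $2^9$ words are therefore distinct, $d=14$, and
\begin{equation}\label{eq:w9}
A_{14}=A_{22}=108,\quad A_{16}=A_{20}=63,\quad A_{18}=168 .
\end{equation}

\subsubsection{The $[28,7,12]$ code}
The minor on the last three columns is 1. We use the classical description of this code by cuts. Identify the bits $c^1_t,\dots,c^4_t$ with the edges $\{\infty,t\}$, $\{t,t+1\}$, $\{t,t+2\}$ and $\{t,t+4\}$ of the complete graph on $\Z_7\cup\{\infty\}$. The checks in the first and third rows of $H_7$ are 4-cycles, and those in the second row are perfect matchings. They are satisfied by every cut whose two sides have even size, and by its complement. There are 64 such cuts, of sizes 0, 12 and 16. With their complements, they give $2^7$ words of weights 0, 12, 16 and 28.

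\subsubsection{The $[32,9,12]$ code}
This code is a generalized concatenation~\cite{bz}. Write the element $a_0+a_1\eta+a_2\eta^2$ of $\F_8$ as the integer $a_0+2a_1+4a_2$. The bits form four layers, labeled by $j\in\{0,1,2,3\}\subset\F_8$, and each layer is indexed by $y\in\F_8$. Four checks per layer, chosen below, force layer $j$ to be an affine function $y\mapsto u_j+\tr_8(v_jy)$. We add seven checks, one for each pair $(a,b)$ in
\[
(0,0),\ (0,1),\ (0,2),\ (0,4),\ (1,4),\ (2,3),\ (4,7).
\]
The check $(a,b)$ contains the bit $y=aj+b$ of each layer $j$. Its value is
\[
\textstyle\sum_ju_j+\tr_8\big(b\sum_jv_j\big)+\tr_8\big(a\sum_jjv_j\big).
\]
The seven pairs are affinely independent over $\F_2$, so these checks say that $\sum u_j=0$ and $\sum v_j=\sum jv_j=0$. The dimension is $3+6=9$, and the 23 checks are independent. If $v\ne0$, at least three $v_j$ are nonzero and the weight is at least 12. Equality occurs when $u=0$ and one $v_j$ vanishes. If $v=0$, the weight is a multiple of 16.

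The last three checks meet the layers in the bits $(4,5,6,7)$, $(3,1,7,5)$ and $(7,3,4,0)$. In every layer, the seven checks thus meet one bit twice, miss two bits and meet the others once. Choose affine coordinates $(h_1,h_2,h_3)$ on the layer so that the first of these bits is $(0,0,0)$ and the missed bits are $(1,1,0)$ and $(1,1,1)$. The code of affine functions is self-dual, so the supports of $h_1,h_2,h_3,h_3+1$ can serve as its four checks. They meet the first bit once, the missed bits three times and every other bit at most twice. All column weights are then at most 3, which completes the proof of Proposition~\ref{prop:codes}.

\subsection{Upper bounds on the distance}

The first bound below can be read from the tables~\cite{tables}, and we include its short proof. The second cannot, because a $[32,8,13]$ code exists. We have not seen it stated, although it may follow from computer classifications such as~\cite{bjv}.

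\begin{proposition}\label{prop:36}
There is no $[36,9,15]$ code.
\end{proposition}

\begin{IEEEproof}
A parity bit would give an even $[37,9,16]$ code. Consider
\[
f(z)=(z-5)(z+3)(z+11)=z^3+9z^2-37z-165 .
\]
Counting the triples $(i,j,j)$ with $g_i=0$ shows that $\langle z^3\rangle\ge37\langle z\rangle$. With~\eqref{eq:second}, the sum of $f(z(c))$ over the code is at least $512\,(9\cdot37-165)=86016$. The zero word contributes $f(37)=61440$, so $f(z(c))>0$ for some $c\ne0$. Since $z(c)\le5$ and $z(c)\equiv1\pmod4$, we get $z(c)=-7$, that is, $|c|=22$. The residual code is a $[15,8,5]$ code, which does not exist.
\end{IEEEproof}

\begin{proposition}\label{prop:32}
No $[32,8,13]$ code is defined by checks of weight at most 4.
\end{proposition}

\begin{IEEEproof}
Suppose that $C$ is such a code. If all its checks have even weight, then $\one\in C$. Take an even subcode of dimension 7 containing $\one$. Its nonconstant words have weight 14, 16 or 18, so $\langle z^2\rangle\le(2\cdot32^2+126\cdot16)/128<32$. This contradicts~\eqref{eq:second}.

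Some check therefore has weight 1 or 3. In the first case, overwrite the zero coordinate with the sum of two others. In both cases we have a $[32,8,13]$ code in which three coordinates always sum to zero. Add a parity bit and delete these three coordinates. The result is an even $[30,8,12]$ code $C'$. The words that vanished on the deleted coordinates contain a $[30,6,14]$ subcode $S$.

\textit{Step 1: $\one\in S$.}
No word of $S$ has weight 18, 22 or 26, since its residual code would have parameters $[12,5,5]$, $[8,5,3]$ or $[4,5,1]$. Let $c\in S$ have the largest weight $w$, and suppose that $w<30$. To each of the 31 pairs $\{y,y+c\}\subset S$ other than $\{0,c\}$, attach the weight $b$ of $y$ outside $\supp c$ and the absolute difference $F$ of the two weights. Then $|y|+|y+c|=w+2b$. Applying~\eqref{eq:second} on $\supp c$ gives
\begin{equation}\label{eq:F}
\textstyle\sum F^2\ge w(32-w).
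\end{equation}
The excluded weights imply that $F=0,2,0,4$ when $w+2b=28,30,32,36$, respectively. Each possible $w$ now violates~\eqref{eq:F}.
\begin{itemize}
\item If $w\in\{14,16\}$, then $\sum F^2\le31\cdot4<252$.
\item If $w=20$, then $b$ runs over the nonzero weights of a $[10,5,4]$ code, so $\sum(b-4)\le160-124=36$. The value $b=7$ would give a $[3,4,1]$ residual code, and $b=9$ would require weights 18 and 20. For the other values, $F^2\le4(b-4)$. Hence $\sum F^2\le144<240$.
\item If $w=24$, the residual code is the even-weight code of length 6. Only its word of weight 6 has $F\ne0$, and $\sum F^2=16<192$.
\item If $w=28$, then $b\le2$, and at most 16 pairs have odd $b$. Hence $\sum F^2\le64<112$.
\end{itemize}

\textit{Step 2: the structure of $S$.}
Since $\one\in S$, we can view the coordinates as 30 points of $\F_2^5$, with possible repetitions, and $S$ as the affine functions on them. Nonconstant words have $z=\pm2$, so $\langle z^2\rangle=(2\cdot900+62\cdot4)/64=32$. By~\eqref{eq:second}, exactly one pair of points coincides. Place this double point at the origin, and let $P_1,P_2,P_3$ be the three missing points. A nonzero linear function $\ell$ has $z=1-\sum_i(-1)^{\ell(P_i)}$. This equals $\pm2$ only if $\ell(P_1+P_2+P_3)=0$. Thus $\Pi=\{0,P_1,P_2,P_3\}$ is a subspace, and the other 28 coordinates form its seven nontrivial cosets.

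\textit{Step 3: $S$ cannot be extended.}
The words of $C'$ that agree on the two copies of the origin form a space of dimension at least 7. Choose such a word $y\notin S$, and add $\one$ if necessary so that it vanishes there. For each of the 32 linear functions $\ell$, the word $y+\ell$ has weight 12, 14, 16 or 18. Hence
\[
W(\ell):=\sum_{P\notin\Pi}(-1)^{y(P)+\ell(P)}\in\{4,0,-4,-8\},
\]
and $\sum_\ell W(\ell)^2=32\cdot28=896$ by Parseval's identity.

Split the linear functions into four classes of eight according to their restriction to $\Pi$. Fix a class and a member $\ell_0$. Let $\psi_1,\dots,\psi_7$ be the sums of $(-1)^{y+\ell_0}$ over the seven cosets. Orthogonality of the characters of $\F_2^5/\Pi$ gives, within this class,
\[
\textstyle\sum W=0,\qquad\sum W^2=8\sum_i\psi_i^2 .
\]
We have $\psi_i^2=4$ if $y$ has odd weight on the coset, and $\psi_i^2\in\{0,16\}$ otherwise. Since $|y|$ is even, $\sum W^2$ is a multiple of 64. Moreover,
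\[
\textstyle256-\sum W^2=\sum(4-W)(W+8)>0 .
\]
Indeed, each term is nonnegative, and eight numbers from $\{4,-8\}$ cannot sum to zero, as both values are $1$ modulo 3. Each class thus contributes at most 192, and $4\cdot192<896$ is a contradiction.
\end{IEEEproof}

\section{Results and discussion}\label{sec:results}

The constructions meet the upper bounds at six consecutive lengths, including the three studied in~\cite{freire}.

\begin{theorem}\label{thm:distance}
For $k=5,6,7,8,9,10$, the largest distance of the HGP code of a matrix in $\mathcal S_k$ is
\[
9,\quad10,\quad12,\quad12,\quad14,\quad16,
\]
respectively. For $k=7,9,10$, it is attained by the regular matrix $H_k$. For $k\neq8$, no full-rank $3k\times4k$ matrix does better, whatever its weights.
\end{theorem}

\begin{IEEEproof}
The Griesmer bound excludes $[20,5,10]$, $[24,6,12]$, $[28,7,13]$ and $[40,10,17]$ codes. A word of weight 11 in a $[24,6,11]$ code would give a $[13,5,6]$ residual code, and hence a $[12,5,5]$ code. Propositions~\ref{prop:36} and~\ref{prop:32} give the other two upper bounds.

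Proposition~\ref{prop:codes} gives the lower bounds for $k=7,9,10$. For $k=8$, the matrix of the $[32,9,12]$ code has 92 nonzero entries, so some column has weight at most 2. Add a row of weight 1 on that column. It is independent of the other rows, which have even weight, so the new matrix lies in $\mathcal S_8$. For $k=6$, use the $(3,4)$-LDPC code with parameters $[24,6,10]$ of~\cite{roffe}.

For $k=5$, we take a cyclic $[21,5,10]$ code, as in~\cite{aydin}, with the open boundary of~\cite{lacross}. The checks are $c_i+c_{i+1}+c_{i+5}$ for $0\le i\le14$, on the bits $c_0,\dots,c_{19}$. Since $x^5+x+1=(x^2+x+1)(x^3+x^2+1)$, a nonzero solution extends to an $m$-sequence of period 3, one of period 7, or a sum of the two. These have weights 14, 12 and 10 over 21 positions, and thus at least 9 over 20 positions.
\end{IEEEproof}

\begin{table}[ht]
\caption{Largest distance in $\mathcal S_k$}
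\label{tab:results}
\centering
\begin{tabular}{c|c|c|c}
$k$&HGP code&found by search&optimum\\\hline
5&$\qc{625,25}$&8~\cite{freire}, 9~\cite{yoo}&9\\
6&$\qc{900,36}$&10~\cite{roffe}&10\\
7&$\qc{1225,49}$&&12\\
8&$\qc{1600,64}$&12~\cite{yoo}&12\\
9&$\qc{2025,81}$&&14\\
10&$\qc{2500,100}$&14~\cite{yoo}&\textbf{16}\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:results} compares the optimum with the outcome of search. From~\cite{yoo} we quote only the three codes highlighted in its text, so a blank entry does not mean that no code was reported. At length 2500, the distance rises from 14 to 16 with checks of weight exactly 7. At length 2025, where the optimization of~\cite{freire} stalled, $H_9$ reaches a distance that no full-rank matrix of its size can exceed. At length 1600 the distance cannot be raised within $\mathcal S_8$, but the overhead can be lowered. The $[32,9,12]$ code gives a $\qc{1553,81,12}$ code with checks of weight at most 7. It has 17 more logical qubits and 47 fewer physical qubits than the $\qc{1600,64,12}$ code.

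Our codes have many words of minimum weight, which could offset their larger distance. The next result gives an explicit range in which it does not.

\begin{theorem}\label{thm:cost}
Let $0<p\le0.03$. Then
\[
P_{H_9}(p)\le2.5\cdot10^4\,p^{14},\qquad P_{H_{10}}(p)\le7\cdot10^4\,p^{16}.
\]
If $H'$ is a full-rank $27\times36$ matrix of distance at most 12, and $H''$ is a full-rank $30\times40$ matrix of distance at most 14, then
\[
\frac{P_{H_9}(p)}{P_{H'}(p)}\le455\,p^2<1,\qquad
\frac{P_{H_{10}}(p)}{P_{H''}(p)}\le1077\,p^2<1 .
\]
\end{theorem}

\begin{IEEEproof}
We first bound $q$. The distributions~\eqref{eq:w10} and~\eqref{eq:w9} give $\langle z^2\rangle=n$, so the columns of $G$ are distinct. Let $N_w(\phi)$ be the number of sets of $w$ columns with sum $\phi$. No two such sets share $w-1$ columns, so $N_w(\phi)\le\binom{n}{w-1}/w\le n^{w-1}/w!$. We have $q(\phi)\le\sum_wN_w(\phi)p^w$ and $np\le1.2$. If $\phi\ne0$ is not a column, this gives
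\[
q(\phi)\le p\sum_{w\ge2}1.2^{w-1}/w!<p .
\]
If $\phi=g_j$, only odd $w$ occur because $\one\in C$. The terms with $w\ge5$ sum to less than $0.018\,p$. For $w=3$, the moment identities give
\[
\big\langle z(z^2-64)(-1)^{c_j}\big\rangle=3n-66+6N_3(g_j).
\]
For $H_{10}$, only $0$ and $\one$ contribute to the left side. It equals 120, so $N_3(g_j)=11$. For $H_9$, the left side is at most $(2\cdot36\cdot1232+126\cdot192)/512=220.5$, so $N_3(g_j)\le29$. Since $\sigma/p$ increases with $p$, we obtain
\begin{align*}
H_9:&\quad q\le1.045\,p,\quad\sigma\le63.28\,p<1.9,\\
H_{10}:&\quad q\le1.028\,p,\quad\sigma\le75.41\,p<2.27 .
\end{align*}

The subcodes of dimension 1 contribute $2\sigma\sum_{w>0}A_wq^{w-1}$ to~\eqref{eq:upper}. By~\eqref{eq:w9} and~\eqref{eq:w10}, this is at most $24300\,p^{14}$ for $H_9$ and $67400\,p^{16}$ for $H_{10}$. For every other subcode, the Griesmer bound gives $|\supp D|-\dim D\ge3d/2-2$. The spaces $\F_2^9$ and $\F_2^{10}$ have fewer than $8.3\cdot10^6$ and $2.3\cdot10^8$ subspaces. The remaining contributions are therefore at most
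\begin{align*}
2\cdot8.3\cdot10^6\cdot1.9^{9}\,(1.045\,p)^{19}&\le310\,p^{14},\\
2\cdot2.3\cdot10^8\cdot2.27^{10}\,(1.028\,p)^{22}&\le2300\,p^{16}.
\end{align*}
This proves the two upper bounds.

If $H''$ has distance 14, the Griesmer bound gives $s\ge33$, and~\eqref{eq:lower} gives $P_{H''}(p)\ge65\,p^{14}$. The same inequality follows from~\eqref{eq:lower} for distance 13, and from $P_{H''}(p)\ge p^{12}$ for smaller distances. Likewise, distance 12 implies $s\ge28$ for $H'$, and $P_{H'}(p)\ge55\,p^{12}$ in all cases.
\end{IEEEproof}

Theorem~\ref{thm:cost} applies to the $\qc{2500,100,14}$ code of~\cite{yoo}, whatever its weight distribution. Its logical error rate exceeds that of our code by a factor of at least 9 at $p=10^{-2}$, and at least 900 at $p=10^{-3}$.

These results have two limits. First, the comparison is proved for $p\le0.03$. We ran no simulations and make no claim at the rates $9/32$ and $12/32$ that guided the search in~\cite{freire}, where they served as a proxy for the low-noise regime. Second, Theorem~\ref{thm:distance} determines the best exponent of the cost as $p\to0$, but not its prefactor. Another matrix with the same distance might have fewer words of minimum weight.

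\section{Conclusion}

We determined the largest distance of the HGP codes of $3k\times4k$ matrices with weights at most $(3,4)$, for lengths 625 to 2500. The optimum is 14 at length 2025 and 16 at length 2500, and it is attained by explicit regular matrices. At length 2500, this gives a proved reduction of the logical error rate under erasures with respect to the best code that we know to have been found by search. Sparsity costs no distance at five of the six lengths, and costs one unit at the sixth.

It would be interesting to restart local search from $H_9$ and $H_{10}$ in order to reduce the number of minimum-weight words, and to test these codes with practical decoders and circuit noise. Dual words of weight 4 become scarce as $k$ grows, so another question is how long optimal classical codes continue to admit such sparse checks.

\end{document}
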